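\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Ten}{Ten}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Imprim}{Imprim}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\R}{\mathrm{R}}
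\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\setlist[enumerate]{leftmargin=*,label={\upshape(\alph*)}}

\begin{document}

\title{Monomial relations and Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langlands and Deligne showed that the linear relations between monomial
representations of a finite soluble group are generated by three explicit
families. We remove the hypothesis of solubility, and the restriction to
characteristic $0$: in every finite group, all such relations are generated by
Fourier transforms on finite affine spaces and by the Stone--von Neumann
isomorphism. This gives uniform presentations of the character ring and of the
trivial source ring. We determine which groups have primitive monomial
relations, and show that once tensor induction is allowed, all relations come
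from metabelian groups. We also show that, in every characteristic, the Brauer
relations that do not come from Dress subgroups are accounted for by the duality
between a finite vector space and its dual.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a valuation ring of an algebraically closed field, possibly the field
itself, and let $p\geq 0$ be its residue characteristic. The main examples are
$\C$, $\overline{\F}_p$, and $\overline{\Z}_p$. For a finite group $G$, write
$\widehat G=\Hom(G,k^\times)$. The monomial ring $\M(G)$ has a $\Z$-basis
consisting of the conjugacy classes $[H,\lambda]$ of pairs with $H\leq G$ and
$\lambda\in\widehat H$. The representation ring $\R_k(G)$ is the Grothendieck
ring of $k[G]$-lattices with respect to direct sums. Let $\K(G)$ be the kernel of
$$
m_G\colon \M(G)\to \R_k(G),\qquad [H,\lambda]\mapsto \Ind_H^G\lambda.
$$
Its elements are called \emph{monomial relations}. Those in which all the
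characters $\lambda$ are trivial are the \emph{Brauer relations} of $G$ in
characteristic $p$.

When $k=\C$, the map $m_G$ is surjective by Brauer's induction theorem. To define
an invariant of representations by prescribing it on one-dimensional characters,
as one does for local $\epsilon$-factors, one therefore needs generators of
$\K(G)$ on which the prescription can be tested. Here are two sources of
relations. In both, $l$ is a prime number different from $p$.

\smallskip
\emph{Affine relations.} Let $V$ be an irreducible $\F_l[G]$-module, and let $X$
be an affine space under $V$ on which $G$ acts compatibly, with no point fixed by
the whole of $G$. The functions on $X$ can be expanded in delta functions, or in
characters of $V$. Comparing the two expansions gives the relation
\begin{equation}\label{eq:affine}
\Theta_X=\sum_{\chi\in G\backslash\widehat V}[G_\chi,\lambda_\chi]
-\sum_{x\in G\backslash X}[G_x,1].
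\end{equation}
Here $G_\chi$ and $G_x$ are stabilisers, and $\lambda_\chi(g)=\chi(x_0-gx_0)$ for
any $x_0\in X$.

\emph{Heisenberg relations.} Let $A\neq B$ be normal subgroups of $G$ of index
$l$. Suppose that $\alpha\in\widehat A$ and $\beta\in\widehat B$ agree on
$A\cap B$, and are non-trivial on the commutator subgroup $G'$. Then
$[A,\alpha]-[B,\beta]$ is a relation. This is the Stone--von Neumann isomorphism,
given by the Fourier transform on $\F_l$.

\smallskip
By a \emph{Fourier relation} of $G$ we mean an element
$\Ind_H^G(\lambda\cdot\Theta)$, where $H\leq G$, $\lambda\in\widehat H$, and
$\Theta$ is an affine or a Heisenberg relation of $H$. In this language, the
classical result reads as follows. Its relations of types I and III are the
transitive affine ones, and those of type II are the Heisenberg ones.

\begin{theorem}[Langlands \cite{Lan}, Deligne {\cite[\S 1]{Del}}; see also
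{\cite[Theorem 2.7]{KZ}}]\label{thm:LD}
Let $k=\C$, and let $G$ be soluble. Then $\K(G)$ is generated by Fourier
relations, and one only needs affine spaces $X$ on which the action is
transitive.
\end{theorem}

If $G$ is not soluble, then the relations coming from soluble subquotients
generate a subgroup of infinite index, see Remark \ref{rem:soluble}. For general
$G$ and $k=\C$, generating sets have been obtained from explicit Brauer induction
formulae by Snaith \cite{Sna}, and by Boltje, Snaith, and Symonds
\cite{Bol90,BSS}. They are of a different nature, with coefficients given by Euler
characteristics of spaces, or of posets, attached to representations. Our main
result is that the short list of Langlands and Deligne works in complete
generality, as soon as one stops insisting on transitivity.

\begin{theorem}\label{thm:main}
For every finite group $G$ and every $k$ as above, $\K(G)$ is generated, as an
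abelian group, by the Fourier relations of $G$.
\end{theorem}

The image of $m_G$ is the character ring when $k=\C$, and is the trivial source
ring when $k=\overline{\F}_p$, see \cite{Bol98}. Thus Theorem \ref{thm:main} gives
presentations of both of these by generators and relations. It also shows that
every Brauer relation, in every characteristic, is a $\Z$-linear combination of
Fourier relations. The idea is that even a simple group acts on some affine
space without a fixed point, and that a single such action supplies all the
relations that do not come from proper subgroups. We use neither Brauer's
induction theorem nor the classification of finite simple groups.

Following Bartel and Spencer \cite[\S 4]{BS1}, let $\Imprim(G)$ be the
$\Z[\widehat G]$-submodule of $\K(G)$ generated by the relations that are induced
from proper subgroups or inflated from proper quotients, and put
$\Prim(G)=\K(G)/\Imprim(G)$. For $k=\C$, this quotient vanishes if $G$ has a
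non-elementary proper quotient \cite[Theorem 5.1]{BS1}. We call a group
\emph{$p$-hypo-nilpotent} if it has a normal $p$-subgroup with nilpotent
quotient; for $p=0$ this just means nilpotent.

\begin{theorem}\label{thm:prim}
Let $G$ be a finite group. Then:
\begin{enumerate}
\item if some proper quotient of $G$ is not $p$-hypo-nilpotent, then $\Prim(G)$ is
trivial;
\item if all proper quotients of $G$ are $p$-hypo-nilpotent, but $G$ is not, then
$\Prim(G)\cong\Z[\widehat G]/\fa$, where $\fa$ is the ideal generated by the
elements $1+\epsilon+\dots+\epsilon^{l-1}$ for all $\epsilon\in\widehat G$ of
prime order $l\neq p$;
\item if $G$ is $p$-hypo-nilpotent, then $\Prim(G)$ is non-trivial if and only if,
for some prime number $l\neq p$, the group $G$ either has order $l$, or is an
$l$-group whose centre is cyclic and has index $l^2$.
\end{enumerate}
Moreover, in case {\upshape(b)}, $\Prim(G)$ is generated over $\Z[\widehat G]$ by
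any affine relation $\Theta_X$ for which $V$ is a non-trivial module.
\end{theorem}

In particular, every non-abelian simple group has a primitive relation. This
changes if one also uses multiplicative induction. For a power $r$ of a prime
$l\neq p$, the group $\AGL_1(\F_r)=\F_r\rtimes\F_r^\times$ acts on $X=\F_r$, with
affine relation
$$
\Theta_r=[\AGL_1(\F_r),1]+[\F_r,\psi]-[\F_r^\times,1],
$$
where $\psi$ is a non-trivial additive character.

\begin{theorem}\label{thm:tensor}
All monomial relations in all finite groups are obtained from the Heisenberg
relations and the relations $\Theta_r$ by means of $\Z$-linear combinations,
pull-back along homomorphisms, multiplication by characters, induction, and
tensor induction.
\end{theorem}

Finally, we turn to Brauer relations. Let $F$ be a field of characteristic $p$,
and let $\K_F(G)$ be the group of Brauer relations over $F$, a subgroup of the
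Burnside ring $\B(G)$. For a prime number $q$, a \emph{$(p,q)$-Dress group} is a
group with a normal $p$-subgroup such that the quotient has a normal cyclic
subgroup of $q$-power index. A \emph{Dress group} is a $(p,q)$-Dress group for
some $q$; when $p=0$, these are the quasi-elementary groups. If $G$ is not a Dress
group, then its primitive Brauer relations are generated by any relation in which
$[G/G]$ has coefficient $1$, see \cite[Theorem 4.3]{BD} and
\cite[Theorem 1.2]{BS1}. For non-soluble $G$, the classifications in \cite{BD,BS2}
rely on explicit induction formulae to produce such a relation. We show that it
has a geometric source. For a finite $\F_l[G]$-module $V$, with $l\neq p$, and a
subgroup $S\leq\F_l^\times$, define the \emph{duality relation}
$$
\Delta(V,S)=[V^*/S]-[V/S]\in\K_F(G).
$$
For $S=\F_l^\times$, it compares the hyperplanes and the points of the projective
space $\bP(V)$.

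\begin{theorem}\label{thm:brauer}
Let $G$ be a finite group. Then:
\begin{enumerate}
\item if $G$ is not a Dress group, then some $\Z$-linear combination of duality
relations has the form $[G/G]+\sum_{H\lneq G}a_H[G/H]$;
\item if $G$ is not soluble, then a single relation $[\bP(V^*)]-[\bP(V)]$ has this
form;
\item $\K_F(G)$ is generated by the inductions of duality relations of subgroups
of $G$, together with the inductions of Brauer relations of Dress subgroups of $G$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:brauer} does not describe the Brauer relations of the Dress
groups themselves. For those, see \cite{BD,BS2}.

Section \ref{sec:fourier} sets up the formalism and verifies the two families of
relations. The affine actions that we need are constructed in Section
\ref{sec:affine}. We prove Theorem \ref{thm:main} in Section \ref{sec:generators},
and Theorem \ref{thm:prim} in Section \ref{sec:prim}. Section \ref{sec:appli}
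contains the proofs of Theorems \ref{thm:tensor} and \ref{thm:brauer}, and an
application to $L$-functions.

Throughout, $\fm$ is the maximal ideal of $k$, and $\kappa=k/\fm$. A
\emph{lattice} is a $k[G]$-module that is free of finite rank over $k$, and a
\emph{character} is a homomorphism to $k^\times$. If $p=0$, then a $p$-group is
trivial and every group has order prime to $p$. Since $k^\times$ is divisible, a
character of a normal subgroup with cyclic quotient extends to the whole group if
and only if it is invariant under conjugation. We write $O^q(G)$ for the smallest
normal subgroup of $G$ of $q$-power index.

\section{Monomial modules and Fourier relations}\label{sec:fourier}

A \emph{monomial module} is a lattice together with a decomposition into rank $1$
summands, its \emph{lines}, that are permuted by $G$. The ring $\M(G)$ is the
Grothendieck ring of monomial modules. An orbit of lines has class $[H,\lambda]$,
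where $H$ is the stabiliser of one line and $\lambda$ is the character by which
$H$ acts on it. The map $m_G$ forgets the decomposition. It is a morphism of Green
functors with inflation in the sense of \cite[\S 2]{BS1}. So $\K(G)$ is an ideal,
relations are preserved by induction, restriction, and inflation, and we have
\begin{equation}\label{eq:frob}
y\cdot\Ind_H^Gx=\Ind_H^G(\Res_H^Gy\cdot x)
\qquad\text{for }y\in\M(G),\ x\in\M(H).
\end{equation}

Identify $\lambda\in\widehat G$ with $[G,\lambda]$, and put
$$
\cI_\M(G)=\sum_{H\lneq G}\Ind_H^G\M(H),\qquad
\cI_\K(G)=\sum_{H\lneq G}\Ind_H^G\K(H).
$$
Then $\M(G)=\Z[\widehat G]\oplus\cI_\M(G)$. We denote the projection to
$\Z[\widehat G]$ by $\tau$. It records the lines that are fixed by $G$, is
$\Z[\widehat G]$-linear, and commutes with inflation.

\begin{lemma}\label{lem:affine}
The element $\Theta_X$ of \eqref{eq:affine} lies in $\K(G)$. Moreover:
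\begin{enumerate}
\item if $V$ is a non-trivial module, then $\tau(\Theta_X)=1$;
\item if $V$ is the trivial module, then the kernel $H$ of the action on $X$ has
index $l$, and $\Theta_X=\sum_{\epsilon\in\widehat{G/H}}[G,\epsilon]-[H,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G$ act on the functions $X\to k$ by $(gf)(x)=f(g^{-1}x)$. The delta functions
make this lattice into a monomial module of class $\sum_x[G_x,1]$. For
$\chi\in\widehat V$, let $L_\chi$ consist of the functions with
$f(x+v)=\chi(v)f(x)$ for all $x\in X$, $v\in V$. Since $l$ is invertible in $k$,
and $k$ contains a primitive $l$-th root of unity, the lattice is the direct sum
of the lines $L_\chi$. We have $gL_\chi=L_{g\chi}$, and $g\in G_\chi$ acts on
$L_\chi$ by $\chi(g^{-1}x_0-x_0)=\chi(x_0-gx_0)$. So $\Theta_X$ is a relation.

If $V$ is irreducible and non-trivial, then so is $\widehat V$. Hence the only
fixed line among the $L_\chi$ is the line of constant functions. As $X$ has no
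fixed point, this proves (a). If $V$ is trivial, then $G$ acts on $X$ by
translations, through a surjection $G\to\F_l$, and (b) follows.
\end{proof}

We call the relations in Lemma \ref{lem:affine}(b) \emph{cyclic}. Multiplying one
by a character shows that if $H$ is normal of prime index $l\neq p$ in $G$, and
$\lambda\in\widehat H$ is $G$-invariant, then $\Ind_H^G\lambda$ is the direct sum
of the $l$ extensions of $\lambda$ to $G$.

\begin{lemma}
Every Heisenberg relation $[A,\alpha]-[B,\beta]$ lies in $\K(G)$.
\end{lemma}
\begin{proof}
Let $Z=A\cap B$, and let $\zeta=\alpha|_Z=\beta|_Z$. Note that $G'\leq Z$. The
character $\zeta$ is invariant under $A$ and under $B$, hence under $G=AB$. The
restriction of $\Ind_A^G\alpha$ to $B$ is $\Ind_Z^B\zeta$, which is the direct sum
of the $l$ extensions of $\zeta$ to $B$. Since $\beta$ is non-trivial on $G'$, it
does not extend to $G$, so it is not $G$-invariant. Therefore $G$ permutes these
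$l$ eigenlines transitively, and $\Ind_A^G\alpha\cong\Ind_B^G\beta$.
\end{proof}

\begin{example}
Let $p\neq 2$, and let $G=A_5\cong\PSL_2(\F_5)$ act on the six points of
$\bP^1(\F_5)$. Let $V$ be the space of subsets of even size, and $X$ the set of
subsets of odd size, both taken modulo complementation. Then $X$ is an affine
space under $V\cong\F_2^4$, with orbits of sizes $6$ and $10$. The fifteen
non-trivial characters of $V$ form one orbit. Its character $\lambda_\chi$ is
trivial, because the invariant functions on $X$ have rank $2$. Thus
$$
\Theta_X=[A_5,1]+[C_2\times C_2,1]-[D_{10},1]-[S_3,1].
$$
\end{example}

\section{Affine actions without fixed points}\label{sec:affine}

Let $V$ be an $\F_l[G]$-module. The compatible actions of $G$ on $X=V$ are those
of the form $x\mapsto gx+c(g)$, where $c$ is a $1$-cocycle. Such an action has a
fixed point if and only if $c$ is a coboundary. So we need modules with
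non-vanishing $H^1$. The next lemma is a relative form of a well-known
cohomological criterion for the existence of normal complements, cf.\ \cite{Sta}.

\begin{lemma}\label{lem:H1}
Let $l$ be a prime number, and let $N$ be a normal subgroup of $G$ that has no
normal $l$-complement. Then there is an irreducible $\F_l[G]$-module $V$ on which
$N$ acts non-trivially, and for which $H^1(G,V)\neq 0$.
\end{lemma}
\begin{proof}
The group $N_0=O^l(N)$ is normal in $G$, has order divisible by $l$, and satisfies
$\Hom(N_0,\F_l)=0$. The augmentation $\F_l[N_0]\to\F_l$ vanishes on
$N_0$-invariants, so its kernel has non-zero $H^1$. By the long exact sequence,
some composition factor $W$ of this kernel has $H^1(N_0,W)\neq 0$. The module $W$
is non-trivial, since $H^1(N_0,\F_l)=0$.

By Shapiro's lemma, $H^1(G,\Ind_{N_0}^GW)\neq 0$. Hence some composition factor
$V$ of $\Ind_{N_0}^GW$ has $H^1(G,V)\neq 0$. The restriction of $V$ to $N_0$ is a
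sum of conjugates of $W$, so $N_0$ acts non-trivially on $V$.
\end{proof}

\begin{proposition}\label{prop:exists}
The following are equivalent:
\begin{enumerate}[label={\upshape(\roman*)}]
\item the group $G$ is not $p$-hypo-nilpotent;
\item for some prime number $l\neq p$, the group $G$ has no normal $l$-complement;
\item there is an affine relation $\Theta_X$ of $G$ with $V$ non-trivial.
\end{enumerate}
\end{proposition}
\begin{proof}
A $p$-hypo-nilpotent group has a normal $l$-complement for every $l\neq p$.
Conversely, if all these complements exist, then their intersection is a normal
$p$-subgroup, and the quotient embeds in a product of $l$-groups. So (i) and (ii)
are equivalent. Lemma \ref{lem:H1}, with $N=G$, shows that (ii) implies (iii).

Suppose that $G$ has a normal $l$-complement $N$, and let $V$ be a non-trivial
irreducible $\F_l[G]$-module. Then $N$ acts non-trivially on $V$, since $G/N$ is
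an $l$-group, so $V^N=0$. Also $H^1(N,V)=0$, as $l\nmid\#N$. The
inflation--restriction sequence gives $H^1(G,V)=0$. Thus (iii) implies (ii).
\end{proof}

\begin{remark}
For $k=\C$, the proposition says that the trivial character of a non-nilpotent
group is an integral combination of characters induced from proper subgroups.
Since nilpotent groups are monomial, it reproves the surjectivity of $m_G$.
\end{remark}

The following argument goes back to Deligne; it is axiomatised in \cite[\S 4]{BS1}.

\begin{lemma}\label{lem:top}
Suppose that $\Theta\in\K(G)$ satisfies $\tau(\Theta)=1$. Then
$y-\tau(y)\Theta\in\cI_\K(G)$ for all $y\in\K(G)$. In particular, $\tau$ induces
an isomorphism $\K(G)/\cI_\K(G)\cong\Z[\widehat G]$.
\end{lemma}
\begin{proof}
We have $y-\tau(y)\Theta=y\cdot(1-\Theta)+\Theta\cdot(y-\tau(y))$. Each summand is
the product of a relation with an element of $\cI_\M(G)$, so lies in $\cI_\K(G)$
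by \eqref{eq:frob}. The last assertion follows, as $\tau$ vanishes on $\cI_\K(G)$.
\end{proof}

\section{Generators of the kernel}\label{sec:generators}

It remains to deal with $p$-hypo-nilpotent groups. We begin with nilpotent groups
of order prime to $p$. Here the argument is that of \cite[\S 1]{Del}, and we
include it to make clear that it works over $k$.

\begin{proposition}\label{prop:nilp}
Let $G$ be nilpotent of order prime to $p$. Then $\K(G)$ is generated by the
relations induced from proper subgroups, those inflated from proper quotients, and
the elements $\Ind_H^G(\lambda\cdot\Theta)$ with $\Theta$ a cyclic or a Heisenberg
relation of $H\leq G$ and $\lambda\in\widehat H$.
\end{proposition}
\begin{proof}
We write $\equiv$ for congruence modulo the span of the elements of the last kind.
Let $y\in\K(G)$, and let $Z$ be the centre of $G$. If $H$ does not contain $Z$,
then there is $z\in Z$ such that $H$ has prime index in $H\langle z\rangle$. Every
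$\lambda\in\widehat H$ is $z$-invariant, so
$[H,\lambda]\equiv\sum_{\lambda'}[H\langle z\rangle,\lambda']$, summed over the
extensions of $\lambda$. We may therefore assume that $Z\leq H$ for all terms
$[H,\lambda]$ of $y$. If $G$ is abelian, then this forces $y=0$, since distinct
characters are linearly independent.

Suppose that $G$ is not abelian. Choose $a\in G$ whose image in $G/Z$ is central
and of prime order $l$. Then $A=Z\langle a\rangle$ is an abelian normal subgroup,
and $1\neq[G,A]\leq Z$. Let $[H,\lambda]$ be a term of $y$ with $a\notin H$. Then
$H$ is normal of index $l$ in $HA$, and $\epsilon(h)=\lambda([h,a])$ defines a
character of $H$ with $\epsilon^l=1$. If $\epsilon=1$, then $\lambda$ is
$a$-invariant, and $[H,\lambda]\equiv\sum_{\lambda'}[HA,\lambda']$ as before.
Otherwise, $H_0=\ker\epsilon$ contains $Z$ and has index $l$ in $H$. The character
$\lambda|_{H_0}$ is $a$-invariant, so extends to a character $\beta$ of $H_0A$.
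The subgroups $H$ and $H_0A$ are normal of index $l$ in $HA$, they intersect in
$H_0$, and $\lambda$ is non-trivial on $(HA)'$. So $[H,\lambda]-[H_0A,\beta]$ is a
Heisenberg relation of $HA$. We may therefore assume that $A\leq H$ for all terms
of $y$.

Let $\alpha$ run over representatives of the $G$-orbits on $\widehat A$. Every
term of $y$ is represented by a pair $(H,\lambda)$ such that $\lambda|_A$ is one
of these $\alpha$, and then $H$ lies in the stabiliser $G_\alpha$. Hence
$y=\sum_\alpha\Ind_{G_\alpha}^Gy_\alpha$, where all terms of
$y_\alpha\in\M(G_\alpha)$ restrict to $\alpha$ on $A$. Taking the
$\alpha$-eigenspace is an additive functor from $k[G]$-lattices to
$k[G_\alpha]$-lattices, and it sends $m_G(y)$ to $m_{G_\alpha}(y_\alpha)$. So each
$y_\alpha$ is a relation. If $G_\alpha\neq G$, then its contribution to $y$ is
induced from a proper subgroup. If $G_\alpha=G$, then $\alpha$ is trivial on
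$[G,A]$, and $y_\alpha$ is inflated from a relation of $G/[G,A]$.
\end{proof}

Next, we remove the normal $p$-subgroup. We use the Brauer construction
\cite{Bro}, twisted by a character. Let $U\leq G$ be a $p$-group, let
$\mu\in\widehat U$, and let $N$ be the stabiliser in $G$ of the pair $(U,\mu)$.
For a lattice $W$ and $T\leq U$, let $W^{T,\mu}$ be the submodule on which $T$
acts through $\mu$. Define $\tr_T\colon W^{T,\mu}\to W^{U,\mu}$ by
$w\mapsto\sum_{u\in U/T}\mu(u)^{-1}uw$, and put
$$
W(U,\mu)=W^{U,\mu}\Big/\Big(\fm W^{U,\mu}+\sum_{T\lneq U}\tr_TW^{T,\mu}\Big).
$$
This is an additive functor from $k[G]$-lattices to finitely generated
$\kappa[N]$-modules.

\begin{lemma}\label{lem:brauerconstr}
If $W$ is a monomial module, then $W(U,\mu)\cong\bigoplus_LL/\fm L$ as
$\kappa[N]$-modules, where $L$ runs over the lines that $U$ fixes and on which it
acts through $\mu$.
\end{lemma}
\begin{proof}
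The natural map $\bigoplus_LL/\fm L\to W(U,\mu)$ is $N$-equivariant. To see that it
is bijective, we may treat each $U$-orbit of lines separately. For an orbit with
stabiliser $T\lneq U$, every element of $W^{U,\mu}$ is in the image of $\tr_T$. For
a fixed line $L$, the module $L^{U,\mu}$ is $L$ if $U$ acts through $\mu$, and $0$
otherwise. In the former case, $\tr_TL=[U:T]L\subseteq\fm L$ for all $T\lneq U$.
\end{proof}

The next result is a monomial analogue of the theorem on $(p,q)$-Dress groups with
$q\neq p$ in \cite[\S 3]{BS2}. Suppose that a subgroup $D$ of order prime to $p$
stabilises $(U,\mu)$. We then write $\tilde\mu$ for the character
$ud\mapsto\mu(u)$ of $UD$, and identify $UD/U$ with $D$.

\begin{proposition}\label{prop:pcore}
Suppose that $G$ has a normal Sylow $p$-subgroup $P$. Then $\K(G)$ is generated by
the elements $\Ind_{UD}^G(\tilde\mu\cdot\Inf z)$, where $U\leq P$,
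$\mu\in\widehat U$, the subgroup $D$ has order prime to $p$ and stabilises
$(U,\mu)$, and $z\in\K(D)$.
\end{proposition}
\begin{proof}
Call $(H\cap P,\lambda|_{H\cap P})$ the \emph{$p$-part} of $(H,\lambda)$. Let
$0\neq y\in\K(G)$. We use induction on the number of conjugacy classes of
$p$-parts of terms of $y$. Among these $p$-parts, choose $(U,\mu)$ with $\#U$
maximal. Let $N$ be its stabiliser, and let $y_0$ be the sum of the terms of $y$
whose $p$-part is conjugate to $(U,\mu)$.

By the Schur--Zassenhaus theorem, $N=(N\cap P)\rtimes D$ for some $D$, and every
subgroup of $N$ of order prime to $p$ is $N$-conjugate to a subgroup of $D$. Each
term of $y_0$ is represented by a pair $(H,\lambda)$ with $p$-part equal to
$(U,\mu)$. Then $H\leq N$, and after conjugating by an element of $N$ we have
$H=UC$ with $C\leq D$. Since $\lambda$ is the product of $\tilde\mu|_H$ and the
inflation of $\lambda|_C$, we get
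$$
y_0=\Ind_{UD}^G(\tilde\mu\cdot\Inf z)\qquad\text{for some }z\in\M(D).
$$
It suffices to show that $z\in\K(D)$, for then the inductive hypothesis applies to
$y-y_0$.

We apply the functor $W\mapsto W(U,\mu)$ to $m_G(y)=0$. Let $[H,\lambda]$ be any
term of $y$. By the maximality of $\#U$, the line of $\Ind_H^G\lambda$ indexed by
$gH$ appears in Lemma \ref{lem:brauerconstr} if and only if $g$ conjugates the
$p$-part of $(H,\lambda)$ to $(U,\mu)$. So only the terms of $y_0$ contribute, and
a term $[UC,\lambda]$ as above contributes $\kappa\otimes\Ind_{UC}^N\lambda$. Now
take coinvariants under $N\cap P$. As $\mu$ is trivial modulo $\fm$, this turns
the contribution into $\kappa\otimes\Ind_C^D(\lambda|_C)$. Thus the reduction of
$m_D(z)$ modulo $\fm$ vanishes.

Since $\#D$ is invertible in $k$, all $k[D]$-lattices are projective. An
isomorphism between the reductions of two of them therefore lifts to a
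homomorphism, whose determinant is a unit. Hence $m_D(z)=0$, as required.
\end{proof}

\begin{theorem}\label{thm:criterion}
For every finite group $G$, let $\cJ(G)$ be a subgroup of $\K(G)$. Suppose that:
\begin{enumerate}
\item the collection $\cJ$ is closed under induction, inflation, and
multiplication by characters;
\item it contains all cyclic and all Heisenberg relations;
\item if $G$ is not $p$-hypo-nilpotent, then some $\Theta\in\cJ(G)$ has
$\tau(\Theta)=1$.
\end{enumerate}
Then $\cJ(G)=\K(G)$ for all $G$.
\end{theorem}
\begin{proof}
We use induction on $\#G$. By (a) and the inductive hypothesis, $\cJ(G)$ contains
$\Imprim(G)$. If $G$ is not $p$-hypo-nilpotent, then the claim follows from (c)
and Lemma \ref{lem:top}. Otherwise, $G$ has a normal Sylow $p$-subgroup $P$ with
nilpotent quotient. If $P\neq 1$, then the groups $D$ in Proposition
\ref{prop:pcore} are smaller than $G$, and the claim follows from (a). If $P=1$,
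then it follows from (a), (b), and Proposition \ref{prop:nilp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cJ(G)$ be the span of the Fourier relations of $G$. Inflations of affine and
of Heisenberg relations are again of the same kind. So conditions (a) and (b) of
Theorem \ref{thm:criterion} hold. Condition (c) holds by Proposition
\ref{prop:exists} and Lemma \ref{lem:affine}(a).
\end{proof}

\begin{remark}\label{rem:soluble}
\begin{enumerate}
\item If $G$ is soluble, then its action on $X$ in an affine relation is
automatically transitive, so we recover Theorem \ref{thm:LD}. Indeed, we may
assume that $G$ acts faithfully on $X$. If $G$ contains a non-trivial translation,
then it contains all of $V$. If not, then $G$ acts faithfully on $V$. A minimal
normal subgroup of $G$ then has no non-zero fixed vector, and has order prime to
$l$. This forces $H^1(G,V)=0$, a contradiction.
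\item If $G$ is not soluble, then let $H\neq 1$ be a perfect subgroup, and let
$f_H\colon\M(G)\to\Z$ count the lines fixed by $H$. Since $H$ has no non-trivial
soluble quotient, $f_H$ vanishes on all relations obtained from soluble
subquotients by inflation, multiplication by characters, and induction. But if
$\Theta_X$ is an affine relation of $H$ with $V$ non-trivial, then
$f_H(\Ind_H^G\Theta_X)=[N_G(H):H]\neq 0$.
\end{enumerate}
\end{remark}

\section{The primitive quotient}\label{sec:prim}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
Suppose first that $G$ is not $p$-hypo-nilpotent, as is the case in (a) and (b).
By Proposition \ref{prop:exists} and Lemma \ref{lem:top}, the map $\tau$
identifies $\Prim(G)$ with $\Z[\widehat G]/\fa'$, where $\fa'$ is the ideal
generated by $\tau(\K(G/N))$ for all non-trivial normal subgroups $N$. Under this
identification, every $\Theta_X$ with $V$ non-trivial corresponds to $1$. If some
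such $G/N$ is not $p$-hypo-nilpotent, then $1\in\fa'$, which proves (a).

Suppose instead that all these quotients are $p$-hypo-nilpotent. By Proposition
\ref{prop:exists}, their affine relations are all cyclic. Moreover, $\tau$ vanishes
on Heisenberg relations and on relations induced from proper subgroups. So Theorem
\ref{thm:main} gives $\fa'\subseteq\fa$. Conversely, every $\epsilon\in\widehat G$
of prime order $l\neq p$ has non-trivial kernel, and the cyclic relation of
$G/\ker\epsilon$ shows that $1+\epsilon+\dots+\epsilon^{l-1}\in\fa'$. This proves
(b) and the final assertion.

Now let $G$ be $p$-hypo-nilpotent, and suppose that $\Prim(G)\neq 0$. If the Sylow
$p$-subgroup of $G$ were non-trivial, then each generator in Proposition
\ref{prop:pcore} would have $UD\neq G$ or $U\neq 1$, and so would be imprimitive.
Hence $G$ is nilpotent of order prime to $p$. By Proposition \ref{prop:nilp}, some
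cyclic or Heisenberg relation of $G$ is not in $\Imprim(G)$. In the cyclic case,
$G$ has order $l$. In the Heisenberg case, the character $\zeta=\alpha|_Z$ of
$Z=A\cap B$ is $G$-invariant. It is faithful, since the relation is inflated from
$G/\ker\zeta$. Thus $Z$ is cyclic and central of index $l^2$, and it is the centre
because $G$ is not abelian. The largest subgroup of $Z$ of order prime to $l$ is a
direct factor of $G$. If it were non-trivial, then multiplying by a character of
$G$ would make $\zeta$ non-faithful. So $G$ is an $l$-group.

Conversely, if $G$ has order $l$, then $\Imprim(G)=0$ and $\K(G)\neq 0$. Let $G$
be an $l$-group with cyclic centre $Z$ of index $l^2$. Then $G'$ has order $l$ and
is the unique minimal normal subgroup. Fix distinct maximal subgroups $A$ and $B$
containing $Z$; they are abelian. For a faithful $\zeta\in\widehat Z$, define
$n_\zeta\colon\M(G)\to\Z$ by
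$$
n_\zeta[H,\lambda]=
\begin{cases}
1&\text{if $HZ=A$, and $\lambda$ agrees with $\zeta$ on $H\cap Z$,}\\
0&\text{otherwise.}
\end{cases}
$$
Then $n_\zeta$ vanishes on products of characters with elements inflated from
proper quotients, since $\zeta$ is non-trivial on $G'$. It also vanishes on
elements induced from maximal subgroups other than $A$ that contain $Z$. For
$z\in\M(A)$, the integer $n_\zeta(\Ind_A^Gz)$ is congruent modulo $l$ to the rank
of the $\zeta$-eigenspace of $m_A(z)$, so is divisible by $l$ if $z\in\K(A)$.
Finally, let $U$ be a maximal subgroup that does not contain $Z$. Then
$G'=U'\leq U\cap Z=Z^l$, so $\#Z>l$, and the restriction of $n_\zeta$ to
$\Ind_U^G\M(U)$ depends only on $\zeta|_{Z^l}$.

Put $n=n_\zeta$ if $\#Z=l$. Otherwise, put $n=n_\zeta-n_{\zeta'}$, where
$\zeta'=\zeta^{1+\#Z/l}$ is another faithful character agreeing with $\zeta$ on
$Z^l$. We have shown that $n(\Imprim(G))\subseteq l\Z$. On the other hand, $n$
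takes the value $1$ on the Heisenberg relation $[A,\alpha]-[B,\beta]$, where
$\alpha$ and $\beta$ extend $\zeta$. So $\Prim(G)\neq 0$.
\end{proof}

\begin{remark}
The ring $\Z[\widehat G]/\fa$ is the tensor product of the corresponding rings for
the Sylow subgroups of $\widehat G$. The Sylow $p$-subgroup contributes its group
ring. For $l\neq p$, a cyclic Sylow $l$-subgroup of order $l^a$ contributes
$\Z[e^{2\pi i/l^a}]$. A non-cyclic one contributes a non-zero $\F_l$-algebra: the
augmentation modulo $l$ factors through it, and $l$ is the difference between the
sum of the $l+1$ generators of $\fa$ supported on a subgroup $C_l\times C_l$ and
the product of two of them. So in case (b), $\Prim(G)$ is non-trivial if and only
if $\widehat G$ has a non-cyclic Sylow $l$-subgroup for at most one $l\neq p$.
\end{remark}

\section{Applications}\label{sec:appli}

We first make Theorem \ref{thm:tensor} precise. Let $H\leq G$, and let $a$ be a
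monomial module for $H$ with set of lines $Y$. The tensor induction $\Ten_H^Ga$ is
a monomial module for $G$, whose lines are indexed by the $H$-equivariant maps
$G\to Y$. In particular, its $G$-fixed lines are the tensor inductions of the
$H$-fixed lines of $a$. We say that a collection $\cJ$ is \emph{closed under tensor
induction} if $\Ten_H^Ga-\Ten_H^Gb\in\cJ(G)$ whenever $a$ and $b$ have isomorphic
underlying lattices and $a-b\in\cJ(H)$. The collection $\K$ has this property.
Theorem \ref{thm:tensor} is the following statement.

\begin{theorem}
Let $\cJ(G)\leq\K(G)$ be a collection of subgroups that is closed under pull-back
along homomorphisms, multiplication by characters, induction, and tensor
induction. Suppose that it contains the Heisenberg relations and all the
$\Theta_r$. Then $\cJ=\K$.
\end{theorem}
\begin{proof}
Every cyclic relation is the pull-back of $\Theta_l$ along a homomorphism
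$G\to\F_l\leq\AGL_1(\F_l)$. So we only need to check condition (c) of Theorem
\ref{thm:criterion}.

Suppose that $G$ has no normal $l$-complement, where $l\neq p$. By Frobenius's
normal complement theorem \cite[Satz IV.5.8]{Hup}, there are an $l$-subgroup $Q$
and an element $c$ of order prime to $l$ that normalises $Q$ but does not
centralise it. Then $c$ acts non-trivially on the Frattini quotient of $Q$
\cite[Satz III.3.18]{Hup}, and hence, by Maschke's theorem, on an irreducible
quotient $V$ of it. As $\langle c\rangle$ is cyclic, we may identify $V$ with a
finite field $\F_r$ on which $c$ acts as a scalar different from $1$. This defines
a homomorphism from $H=Q\rtimes\langle c\rangle$ to $\AGL_1(\F_r)$ whose image
contains the translations.

The pull-back of $\Theta_r$ is an affine relation $a-b\in\cJ(H)$ with $V$
non-trivial, where $a$ and $b$ are the two monomial structures on the functions
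$\F_r\to k$. The module $a$ has exactly one fixed line, on which $H$ acts
trivially, and $b$ has none. So $\Ten_H^Ga-\Ten_H^Gb$ is an element of $\cJ(G)$ on
which $\tau$ takes the value $1$.
\end{proof}

Next, we consider Brauer relations over a field $F$ of characteristic $p\geq 0$.
Take $k=\overline F$, and identify $[G/H]\in\B(G)$ with $[H,1]$. By the
Noether--Deuring theorem, $\K_F(G)=\B(G)\cap\K(G)$. On $\B(G)$, the map $\tau$ is
the coefficient of $[G/G]$.

\begin{lemma}\label{lem:duality}
Let $l\neq p$ be a prime number, let $V$ be a finite $\F_l[G]$-module, and let
$S\leq\F_l^\times$. Then $\Delta(V,S)\in\K_F(G)$, and
$$
\tau(\Delta(V,S))=[\F_l^\times:S]\cdot\big(n_S(V^*)-n_S(V)\big),
$$
where $n_S(V)$ is the number of one-dimensional submodules of $V$ on which $G$
acts through $S$.
\end{lemma}
\begin{proof}
The Fourier transform is an isomorphism of $k[G\times S]$-modules between the
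functions on $V$ and the functions on $V^*$, where $S$ acts on $V^*$
contragrediently. Taking $S$-invariants shows that $\Delta(V,S)$ is a relation.
A non-zero orbit $Sv$ is fixed by $G$ if and only if $v$ spans a submodule on which
$G$ acts through $S$. Each such submodule contains $[\F_l^\times:S]$ non-zero
orbits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:brauer}]
Let $l\neq p$. An $\F_l[G]$-module $W$ and a non-zero class $c\in H^1(G,W)$
determine a non-split extension $0\to W\to V\to\F_l\to 0$. Every one-dimensional
submodule of $V$ lies in $W$, since any other would split the extension. If $W$ is
irreducible, then the only one-dimensional submodule of $V^*$ is the trivial
module $(V/W)^*$. We apply Lemma \ref{lem:duality} in three situations, where $q$
is a prime number.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Suppose that $W$ is irreducible of dimension greater than $1$. Then
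$\tau(\Delta(V,\F_l^\times))=1$.
\item Suppose that $W$ is one-dimensional, and that the image of $G$ in
$\F_l^\times$ is not a $q$-group. Let $S$ be the Sylow $q$-subgroup of
$\F_l^\times$. Then $\tau(\Delta(V,S))=[\F_l^\times:S]$, which is prime to $q$.
\item Suppose that $W=W_1\oplus W_2$ with $W_1$ and $W_2$ one-dimensional, and
that $c=(c_1,c_2)$. Assume either that $W_1\not\cong W_2$ and both $c_i$ are
non-zero, or that $W_1=W_2$ and the $c_i$ are linearly independent. Then $V$ has
$2$, respectively $l+1$, one-dimensional submodules. No non-zero homomorphism from
$W$ to a one-dimensional module kills $c$, so none extends to $V$. Hence $W$ is
the only invariant hyperplane in $V$, and $\tau(\Delta(V,\F_l^\times))$ is $-1$ or
$-l$.
\end{enumerate}

If $G$ is not soluble, then $G'$ is not $p$-hypo-nilpotent, so has no normal
$l$-complement for some $l\neq p$. Lemma \ref{lem:H1}, with $N=G'$, provides an
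irreducible $W$ with $H^1(G,W)\neq 0$ on which $G'$ acts non-trivially. It has
dimension greater than $1$, so (b) follows from (i).

To prove (a), suppose that a prime number $q$ divides $\tau(\Delta)$ for every
duality relation $\Delta$. We must show that $G$ is a Dress group. Put
$O=O^q(G)$. By (i) and (ii), for every $l\neq p$, every irreducible
$\F_l[G]$-module with non-zero $H^1$ is one-dimensional, and $O$ acts trivially on
it. By Lemma \ref{lem:H1}, the group $O$ has a normal $l$-complement for every
$l\neq p$. So it has a normal Sylow $p$-subgroup $P$, and $E=O/P$ is nilpotent.
Since $O$ has no quotient of order $q$, the order of $E$ is prime to $q$.

Let $l$ be a prime divisor of $\#E$, so that $l\neq p,q$. By Shapiro's lemma,
$$
\Hom(E,\F_l)=H^1(O,\F_l)\cong H^1(G,\F_l[G/O]).
$$
The module $\F_l[G/O]$ is semisimple. Only its one-dimensional constituents
contribute to $H^1$, and each of these has multiplicity $1$. By (iii), their total
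contribution has dimension at most $1$. Hence every Sylow subgroup of $E$ is
cyclic, and so $E$ is cyclic. As $P$ is normal in $G$, this shows that $G$ is a
$(p,q)$-Dress group.

Finally, we prove (c) by induction on $\#G$. There is nothing to prove if $G$ is a
Dress group. Otherwise, let $\Theta$ be as in (a). The proof of Lemma
\ref{lem:top} applies verbatim in $\B(G)$. It shows that for every $y\in\K_F(G)$,
the element $y-\tau(y)\Theta$ is a sum of inductions of Brauer relations of proper
subgroups. The inductive hypothesis applies to these.
\end{proof}

We end with the consequence of Theorem \ref{thm:main} for $L$-functions. Let
$k=\C$, and let $G$ be the Galois group of a finite Galois extension $E/\Q$. By
class field theory, a pair $(H,\lambda)$ determines a Hecke character of finite
order of $E^H$, with $L$-function $L(\lambda,s)$. Every finite collection of such
characters arises in this way for a suitable $E$.

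\begin{corollary}
Every identity $\prod_iL(\lambda_i,s)^{n_i}=1$ between $L$-functions of Hecke
characters of finite order of number fields, with $n_i\in\Z$, is a formal product
of integral powers of the identities attached to Fourier relations.
\end{corollary}
\begin{proof}
The Artin $L$-functions of the irreducible representations of $G$ are
multiplicatively independent \cite{Art}. So the identity holds if and only if
$\sum_in_i[H_i,\lambda_i]\in\K(G)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
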